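\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[Set-stabilizers with short orbits]{On set-stabilizers with short orbits in finite permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite permutation group with no composition factor $\Alt(m)$ for $m>d$, where $d\geq4$.
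We show that some set-stabilizer in $G$ has all orbits of length at most $10$ if $d=4$, at most $11$ if $d=5$,
and at most $\max\{12,2\lceil d/2\rceil\}$ if $d\geq6$. These bounds are sharp for every $d$,
and we also find the sharp bound for colorings with any number of colors.
Sabatini's bound $6$ for solvable groups remains true for $d=4$, provided that exactly four further simple groups are excluded.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\leqslant\Sym(\Omega)$, with $\Omega$ finite. How much of the symmetry of $G$ can be destroyed by choosing one subset of $\Omega$?
For primitive groups the answer is usually all of it: apart from the alternating and symmetric groups,
only $43$ primitive groups have no subset with trivial stabilizer \cite{Glu83,CNS84,Ser97}.
For arbitrary groups one has to ask for less. Babai \cite{Bab22} proved that a solvable group always has a set-stabilizer with orbits of bounded length.
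Sabatini \cite[Th.~1.1]{Sab24} found that the optimal bound is $6$, and that three colors bring it down to $2$ \cite[Th.~2.13]{Sab24}.
Gluck \cite{Glu25} obtained a related structural result, also for solvable groups.

Here we remove solvability. Every set-stabilizer in $\Sym(n)$ has an orbit of length at least $n/2$,
so a general bound has to depend on the alternating composition factors.
We prove that it depends on nothing else, and we determine it exactly.
For $d\geq4$, let $\Gamma_d$ be the class of finite groups with no composition factor $\Alt(m)$, $m>d$.
Every finite group lies in some $\Gamma_d$. Subgroups and sections are unrestricted, so $\Gamma_4$ already contains classical groups of arbitrarily large rank.

\begin{theorem}\label{thSets}
Let $d\geq4$, and let $G\leqslant\Sym(\Omega)$ belong to $\Gamma_d$.
Then $\Omega$ has a subset whose stabilizer in $G$ has no orbit longer than
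$$ c(2,d)=\begin{cases}
10 & \text{if } d=4,\\
11 & \text{if } d=5,\\
12 & \text{if } 6\leq d\leq12,\\
2\lceil d/2\rceil & \text{if } d\geq13.
\end{cases} $$
For every $d$, some transitive group in $\Gamma_d$ admits no smaller bound.
\end{theorem}

The increase from $6$ to $10$ is caused by just four simple groups. Put
$$ \mathcal{E}=\{\PSL_2(8),\ \M_{12},\ \M_{23},\ \M_{24}\}. $$
The next theorem contains both of Sabatini's bounds as special cases.

\begin{theorem}\label{thSix}
Let $G\leqslant\Sym(\Omega)$ belong to $\Gamma_4$.
\begin{itemize}
\item[(i)] If no composition factor of $G$ lies in $\mathcal E$, then some set-stabilizer has no orbit longer than $6$.
\item[(ii)] If $\M_{12}$ is not a composition factor of $G$, then the stabilizer of some $3$-coloring has no orbit longer than $2$.
\end{itemize}
Part {\rm(i)} becomes false if any one member of $\mathcal E$ is allowed, and {\rm(ii)} becomes false if $\M_{12}$ is allowed.
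\end{theorem}

More generally, let $c(k,d)$ be the least $C$ such that every permutation group in $\Gamma_d$ has a $k$-coloring whose stabilizer has no orbit longer than $C$.
Write $N(k,n,C)$ for the coefficient of $x^n$ in $(1+x+\dots+x^C)^k$.

\begin{theorem}\label{thColors}
Let $k\geq3$ and $d\geq4$. Then
$$ c(k,d)=\min\{C: N(k,d,C)>d\}, $$
with the single exception $c(3,4)=3$.
\end{theorem}

Thus $c(k,d)$ is known for all $k\geq2$ and $d\geq4$. For instance, $c(k,d)=1$ if and only if $k>d$.
This extreme case goes back to Seress \cite{Ser96} for solvable groups,
and to Dolfi \cite{Dol00} and Halasi and Podoski \cite{HP16} for groups without large alternating sections.

We follow the approach of \cite{Bab22,Sab24}, in which inequivalent colorings of a block serve as colors for the set of blocks.
The wreath products in our lower bounds are modeled on \cite[Ex.~2.12]{Sab24}.
Two new ingredients are needed. When $d$ is large, a small block has too few colorings, and these must be repeated;
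a sharp count of the possible repetitions (Lemma \ref{lemTwo}) explains the parity in Theorem \ref{thSets}.
Secondly, we need an analysis of the exceptional primitive groups, among which $\M_{24}$ accounts for the values $10$, $11$ and $12$.
The Classification of Finite Simple Groups enters through results of Seress, Dolfi, and Burness and Huang (Theorem \ref{thKnown}).
We make no computer calculations of our own.

Section \ref{secPrim} treats primitive groups. Section \ref{secImp} contains the induction, followed by the examples showing sharpness.

\section{Primitive groups}\label{secPrim}

A \emph{$k$-coloring} is a map from $\Omega$ to a fixed set of $k$ colors, and its \emph{profile} is the ordered list of the sizes of the color classes.
Its stabilizer consists of the elements preserving every class. Subsets are identified with $2$-colorings.
Colorings in the same $G$-orbit are \emph{equivalent}.

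\begin{definition}
The \emph{width} of a coloring is the length of the longest orbit of its stabilizer on $\Omega$. A coloring of width $1$ is \emph{asymmetric}.
As in \cite{Sab24}, we let $\ell_{k,C}(G)$ be the number of $G$-orbits of $k$-colorings of width at most $C$.
\end{definition}

The width is at most the order of the stabilizer, and at most the size of the largest class.
If $H\leqslant G$, then $\ell_{k,C}(H)\geq\ell_{k,C}(G)$. In particular, every group of degree $n$ satisfies
$$ \ell_{k,C}(G)\geq\ell_{k,C}(\Sym(n))=N(k,n,C). $$
Let $D(G)$ be the least number of colors in an asymmetric coloring.
By splitting classes, we get asymmetric colorings using any prescribed set of $j$ colors, for $D(G)\leq j\leq n$. Hence
\begin{equation}\label{eqBinom}
\ell_{k,1}(G)\geq\sum_{j=D(G)}^{n}\binom kj .
\end{equation}

\begin{theorem}\label{thKnown}
Let $A$ be a primitive group of degree $n$ not containing $\Alt(n)$.
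\begin{itemize}
\item[(i)] If $D(A)=2$, then $\ell_{2,1}(A)\geq2$.
\item[(ii)] If $D(A)>2$, then $n\in\{5,7,8\}$ or $A$ is a subgroup of a group in Table \ref{tabList}.
In degrees $12$, $23$ and $24$ it equals one of the listed groups, and the subgroups of $\PGaL_2(8)$ that occur contain $\PSL_2(8)$.
\item[(iii)] $D(A)\leq4$, with equality exactly for $\PGL_2(5)$, $\PSL_3(2)$, $\AGL_3(2)$, $\M_{11}$, $\M_{12}$, in degrees $6,7,8,11,12$ respectively.
\end{itemize}
\end{theorem}
\begin{proof}
These are \cite[Cor.~4.14]{BH23}, \cite[Th.~2]{Ser97} and \cite[Lem.~1]{Dol00}.
The full list, with the values of $D(A)$, is reproduced in \cite[Tables 1 and 2]{DHM19}.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l||c|l||c|l|}
\hline
$n$ & group & $n$ & group & $n$ & group\\ \hline
$6$ & $\PGL_2(5)$ & $13$ & $\PSL_3(3)$ & $21$ & $\PGaL_3(4)$\\
$9$ & $\AGL_2(3)$, $\PGaL_2(8)$ & $14$ & $\PGL_2(13)$ & $22$ & $\M_{22}.2$\\
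$10$ & $\PGaL_2(9)$ & $15$ & $\GL_4(2)$ & $23$ & $\M_{23}$\\
$11$ & $\M_{11}$ & $16$ & $\AGL_4(2)$ & $24$ & $\M_{24}$\\
$12$ & $\PGL_2(11)$, $\M_{11}$, $\M_{12}$ & $17$ & $\PGaL_2(16)$ & $32$ & $\AGL_5(2)$\\ \hline
\end{tabular}
\medskip
\caption{The groups in Theorem \ref{thKnown}(ii).}\label{tabList}
\end{table}

\subsection{The Mathieu group $\M_{24}$}

Let $\M_{24}$ act on a set $\Omega$ of size $24$, preserving the Golay code. We use the following standard facts \cite[Ch.~10, 11]{CS99}, \cite{CCN+85}.

\begin{itemize}
\item[(G1)] There are $49$ orbits on subsets. A nontrivial element fixes at most $8$ points, and elements of order $5$ have cycle type $1^45^4$.
\item[(G2)] For each $X\subseteq\Omega$, either $X=K\sd E$ for a unique codeword $K$ with $|E|\leq3$,
or there is a unique sextet such that $X\sd T$ is a codeword for each of its six tetrads $T$.
\item[(G3)] The stabilizer of an octad $O$ acts faithfully as $\AGL_4(2)$ on $\Omega\setminus O$. It induces $\Alt(8)$ on $O$, the kernel being the translation group.
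The pointwise stabilizer in it of two points outside $O$ is $3$-transitive on $O$.
\item[(G4)] The stabilizer $\M_{12}$ of a dodecad $K$ is sharply $5$-transitive on $K$ and on the dodecad $\Omega\setminus K$.
The stabilizer $\M_{11}$ of a point $p\notin K$ is $3$-transitive on $K$.
In this $\M_{11}$, the stabilizer of a pair $I\subset K$ is $\Sym(5)$. It acts on $K\setminus I$ as on the ten edges of the complete graph on five vertices,
and has orbits of lengths $1,5,6$ outside $K$.
\item[(G5)] The stabilizer of a sextet has order $138240$. It induces $\Sym(6)$ on the tetrads, with kernel transitive on each tetrad.
The octads meet the tetrads in the patterns $4^20^4$, $2^40^2$ and $3\,1^5$, and exactly $576$ dodecads have pattern $2^6$.
\end{itemize}

In the first case of (G2), the \emph{type} of $X$ is $(|K|;|E\cap K|,|E\setminus K|)$. There are $4+10+10+10+4=38$ such types.
In the second case, the type is the pattern in which $X$ meets the tetrads of its sextet.
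Adding an odd number of tetrads to the codewords in (G5), and taking complements, we find the eleven types
$$ 4\,0^5,\quad 4^30^3,\quad 4^50,\quad 1^6,\quad 3^21^4,\quad 3^41^2,\quad 3^6,\quad 2^40^2,\quad 4\,2^40,\quad 4^22^4,\quad 2^6. $$
Since $38+11=49$, there are no other types, and each type is a single orbit.
The stabilizers were studied by Choi \cite{Cho72}; we derive directly what we need.

\begin{lemma}\label{lemOctad}
Let $K$ be a codeword which is not a dodecad, and let $Q\subset\Omega$.
The subgroup stabilizing $K$ and fixing $Q$ pointwise has an orbit of length at least $12$ if $|Q|\leq3$, and at least $8$ if $|Q|=4$.
\end{lemma}
\begin{proof}
For $K=\emptyset$ or $\Omega$, use $5$-transitivity. So let $K$ be an octad, $i=|Q\cap K|$ and $j=|Q\setminus K|$.
If $j\leq1$, then (G3) gives an orbit of length $16-j$.
Any four points outside $K$ lie in an affine hyperplane, whose pointwise stabilizer $R$ has order $8$ and is transitive on the parallel hyperplane. This settles $j=4$.
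By (G1), $R$ is regular on $K$. So the stabilizer of $K$ and of a point of $K$ is transitive on the affinely independent ordered quadruples,
which gives an orbit of length at least $12$ when $i\leq1$ and $j\leq3$.
Only $i=j=2$ remains. Fixing two points in $K$ and one outside leaves $\Alt(6)$, acting transitively on $15$ points, and such an action has subdegrees $1,6,8$.
\end{proof}

\begin{lemma}\label{lemM24}
The widths of the subsets of $\Omega$ under $\M_{24}$ are as follows.
\begin{center}\small\upshape
\begin{tabular}{|l|c|c|}
\hline
types & orbits & width\\ \hline
$2^40^2$,\ \ $4\,2^40$,\ \ $4^22^4$ & $3$ & $8$\\
$(12;2,1)$,\ \ $(12;1,2)$ & $2$ & $10$\\
$(12;1,1)$ & $1$ & $11$\\
$(12;i,j)$ with $ij=0$,\ \ $4^30^3$,\ \ $3^21^4$,\ \ $3^41^2$,\ \ $2^6$ & $11$ & $12$\\
all others & $32$ & $\geq12$\\ \hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Let $H$ be the stabilizer of $X$. Then $H$ preserves $K$ and $E$, or else it preserves the union of the tetrads meeting $X$ in any given number of points.
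This gives all the upper bounds.
The lower bounds for the types $(|K|;i,j)$ follow from Lemma \ref{lemOctad} and (G4), and those for unions of tetrads from (G5).
A set of type $4\,2^40$ is the union of an octad and four points, so Lemma \ref{lemOctad} applies again. Up to complements, four types remain.

Let $X$ have type $1^6$, $3^21^4$ or $2^40^2$. In the first two cases take $x\notin X$ in a tetrad $T$ with $|X\cap T|=1$; in the third take $x\in X$, in the tetrad $T$.
There are respectively $18$, $12$ and $8$ choices for $x$. Now $X\sd\{x\}=K\sd E$, where $K=X\sd T$ and $E=T\setminus\{x\}$.
This set has type $(8;2,1)$, $(12;2,1)$, $(8;2,1)$ respectively, and $x$ lies in $K\setminus E$, $K\setminus E$, $\Omega\setminus(K\cup E)$ respectively.
By (G3) and (G4), each of these is an orbit of the stabilizer of $K\sd E$.
So in each case the pairs $(X,x)$ form one $\M_{24}$-orbit, and $H$ is transitive on the choices for $x$.

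Finally let $X$ have type $2^6$, so that $|H|=138240/576=240$.
An element of order $3$ in $H$ stabilizes $0$, $3$ or $6$ tetrads, and fixes each of these pointwise. By (G1) it stabilizes none.
An element of order $5$ permutes five tetrads cyclically, so $H$ is transitive on the tetrads.
As $\Sym(6)$ has no subgroup of order $240$, some $1\neq h\in H$ stabilizes all tetrads.
By (G1), $h$ interchanges the two points of some $X\cap T$. Hence $H$ is transitive on $X$.
\end{proof}

\subsection{Subsets}

We now count subsets of small width for all the exceptional groups.

\begin{lemma}\label{lemAGL}
For $A=\AGL_5(2)$ we have $\ell_{2,6}(A)\geq8$, $\ell_{2,12}(A)\geq16$ and $\ell_{2,16}(A)\geq36$.
\end{lemma}
\begin{proof}
Let $V=\F_2^5$, and let $\mathcal R$ consist of $\emptyset$, $V$ and the affine hyperplanes. This is an $A$-invariant linear code of minimum distance $16$.
Let $X=K\sd E$, where $K\in\mathcal R$ and either $|E|\leq7$, or $|E|=8$ and $E$ lies in no hyperplane.
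Then $K$ is the unique member of $\mathcal R$ nearest to $X$, so $X$ determines $K$ and $E$.
Taking $K$ to be a hyperplane, the $36$ values of $(|E\cap K|,|E\setminus K|)$ with sum at most $7$ give the last inequality.

Fix $0\neq v\in V$ and an affine basis $u_1,\dots,u_5$ of $V/\langle v\rangle$. Regard $u_i$ as a pair in $V$ and choose $p_i\in u_i$.
Given $0\leq a\leq3$ and $0\leq b\leq2$, there is $K\in\mathcal R$ with $K+v=K$ containing exactly $a$ of $u_1,u_2,u_3$ and exactly $b$ of $u_4,u_5$. Take
$$ E=u_1\cup u_2\cup u_3\cup\{p_4,p_5\},\qquad\text{or, only when } b=1,\qquad E=\{p_1,p_2,p_3\}\cup u_4\cup u_5 . $$
The planes contained in $E$ are the unions of two of the pairs $u_i\subset E$.
Intersecting two such planes in the first case, or the unique plane with $K$ in the second, we recover $v$ from $X$.
Thus $|E|$, $a$ and $b$ are invariants, and we have $12+4$ inequivalent sets.
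The stabilizer of $X$ acts on $V/\langle v\rangle$ through the group $\Sym(3)\times\Sym(2)$ permuting the basis, and through $\Sym(3)$ if $b=1$.
The points of $V/\langle v\rangle$ correspond to the odd subsets of the basis, so these groups have orbits of length at most $6$ and $3$.
Hence all $16$ sets have width at most $12$, and the $8$ sets with $b=1$ have width at most $6$.
\end{proof}

We will use the following \emph{restriction argument}. Let $B$ be $t$-transitive on $\Omega$, let $|P|=t$, and let $A$ be the group induced on $\Omega\setminus P$ by the stabilizer of $P$.
Every $B$-orbit of sets of size at most $|\Omega|-t$ has a representative disjoint from $P$.
These representatives are inequivalent under $A$, and their widths under $A$ are at most their widths under $B$.
This applies to $\GL_4(2)<\AGL_4(2)$, and to $\M_{23}$, $\M_{22}.2$, $\PGaL_3(4)<\M_{24}$.

\begin{lemma}\label{lemSix}
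Let $A$ be primitive of degree $n>6$, not containing $\Alt(n)$, with $D(A)>2$. If the socle of $A$ is not in $\mathcal E$, then $\ell_{2,6}(A)\geq5$.
\end{lemma}
\begin{proof}
Every set of size between $n-6$ and $6$ has width at most $6$, which suffices for $n\leq8$.
Otherwise we may assume that $A$ is in Table \ref{tabList}. We say that a set has \emph{parts} $a,b,\dots$ if its stabilizer preserves each part of a partition with these sizes.
Recall that complementary sets have equal width.

\smallskip\noindent
\underline{$\AGL_2(3)$ and $\PGaL_2(9)$}. The first group has two orbits on $3$-sets, to which we add the sizes $4,5,6$.
The second is intransitive on $4$-sets and on $6$-sets, since $7$ divides $\binom{10}4$, and we add the size $5$.

\smallskip\noindent
\underline{$\M_{11}$}. In degree $11$ it preserves a Steiner system $S(4,5,11)$. So a $4$-set has parts $4,1,6$, and there are at least two orbits of $5$-sets. Take complements as well.
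In degree $12$ it preserves a Hadamard $3$-$(12,6,2)$ design and a system $S(5,6,12)$. So a $3$-set has parts $3,6,3$ and a $5$-set has parts $5,1,6$. Use the sizes $3,5,6,7,9$.

\smallskip\noindent
\underline{$\PGL_2(11)$ and $\PGL_2(13)$}. A $3$-set has stabilizer of order $6$. A $4$-set which is neither harmonic nor equianharmonic has stabilizer of order $4$, and such sets exist.
With complements, this gives four orbits. For $\PGL_2(11)$ add a $6$-set. For $\PGL_2(13)$ add a $5$-set, on which the stabilizer is intransitive because $5\nmid|A|$.
This stabilizer either preserves a $3$-set, or embeds in both $\AGL_1(13)$ and $\Sym(4)$ and is cyclic. So its order is at most $6$.

\smallskip\noindent
\underline{$\PSL_3(3)$}. A triangle has parts $3,6,4$, and a quadrangle has parts $4,3,6$.
Three points of a line $L$ together with a point $p\notin L$ have parts $3,1,1,2,6$, as one sees by joining $p$ to the fourth point of $L$. Take complements as well.

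\smallskip\noindent
\underline{$\AGL_4(2)$ and $\GL_4(2)$}. By restriction it suffices to treat $\AGL_4(2)$. Fix $0\neq v\in V=\F_2^4$.
Let $X$ consist of one point from each of four cosets of $\langle v\rangle$ forming a plane in $V/\langle v\rangle$, and of $a\in\{1,2,3\}$ further whole cosets.
We can choose the four points so that the sum of the elements of $X$ is $v$.
As $|X|$ is even, the stabilizer of $X$ then permutes the cosets of $\langle v\rangle$, and $X$ has parts $2a,4,4,8-2a$. This gives the sizes $6,8,10$.
Next remove two points $x,y$ from a hyperplane $K$ and add a point $p\notin K$.
The stabilizer preserves $K$, the unique nearest hyperplane, and hence fixes $p$ and $p+x+y$. The parts are $2,6,1,1,6$, and we get the sizes $7$ and $9$.

\smallskip\noindent
\underline{$\PGaL_2(16)$}. The elements of cycle types $1^25^3$, $1^2\,15$, $17$, $2\cdot5\cdot10$ and $2\cdot3\cdot12$ fix no $8$-set. The others are as follows.
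\begin{center}\small
\begin{tabular}{|l|cccccccc|}
\hline
cycle type & $1^{17}$ & $1\,2^8$ & $1^23^5$ & $1^52^6$ & $1\,4^4$ & $1^23\,6^2$ & $1^32\,4^3$ & $1\,8^2$\\
elements & $1$ & $255$ & $272$ & $68$ & $1020$ & $1360$ & $1360$ & $4080$\\
fixed $8$-sets & $24310$ & $70$ & $10$ & $290$ & $6$ & $2$ & $12$ & $2$\\ \hline
\end{tabular}
\end{center}
So there are $97920/16320=6$ orbits on $8$-sets. The number of orbits on $s$-sets is nondecreasing for $s\leq n/2$ \cite{LW65}, so it is at most $6$ for every $s$.
For $6\leq s\leq11$ we have $\binom{17}s\geq12376>6|A|/8$. Hence some $s$-set has stabilizer of order less than $8$, and so at most $6$.

\smallskip\noindent
\underline{$\M_{22}.2$ and $\PGaL_3(4)$}. Let $t=2$ or $3$ respectively. The orbits of $A$ on subsets correspond to the $\M_{24}$-orbits of disjoint pairs $(Y,P)$ with $|P|=t$.
Let $X$ have type $(12;2,1)$. Its stabilizer $S\cong\Sym(5)$ has orbits of lengths $10,1$ on $X$ and $2,5,6$ outside $X$.
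Suppose that $P$ meets the orbit of length $10$ or that of length $5$. By (G1), the stabilizer of $P$ in $S$ has order prime to $5$.
So it lies in $\Sym(4)$ or $\Sym(3)\times\Sym(2)$, and by (G4) its orbits have length at most $6$.
Taking $P\subset X$, with or without the fixed point of $S$, and $Y=X\setminus P$, we get two orbits of sets of size $11-t$. Their complements give two of size $13$.
Taking $P$ in the orbit of length $5$ and $Y=X$, we get one of size $11$.

\smallskip
Lemma \ref{lemAGL} deals with the last group, $\AGL_5(2)$.
\end{proof}

\begin{lemma}\label{lemSubsets}
Let $(C,d)$ be $(10,4)$ or $(11,5)$, or let $C=d\geq12$ be even.
Let $A$ be primitive of degree $n>C$, not containing $\Alt(n)$, with $D(A)>2$. Then $\ell_{2,C}(A)>d$.
\end{lemma}
\begin{proof}
We may assume that $A$ is in Table \ref{tabList}. For $n=32$ use Lemma \ref{lemAGL}.

Let $n\leq17$. The sizes from $n-C$ to $C$ give $2C-n+1$ orbits. This is enough if $C\leq11$, except for $(C,n)=(10,17)$, where Lemma \ref{lemSix} applies.
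If $C\geq12$, let $p=11$ for $n\leq15$ and $p=13$ for $n=16,17$. Then $p\nmid|A|$, while $p$ divides $\binom ns$ for $5\leq s\leq n-5$.
So each of these $n-9$ sizes gives a further orbit, and $\ell_{2,C}(A)\geq2C-8>d$.

Let $21\leq n\leq24$. Lemma \ref{lemM24} gives $5$, $6$ and $17$ orbits of $\M_{24}$ of width at most $10$, $11$ and $12$ respectively, all on sets of size between $8$ and $16$.
The sizes $6,7,17,18$ raise the count to $21$ for $C=18$, and the sizes $4,5,19,20$ raise it to $25$ for $C=20,22$. The restriction argument finishes the proof.
\end{proof}

\subsection{Three or more colors}\label{secMore}

We record two facts for use here and in the examples.
First, the nontrivial elements of $\PSL_2(8)$ on $9$ points have cycle types $1\,2^4$, $3^3$, $1^27$ and $9$.
So the stabilizer of a $4$-set is a $2$-group acting semiregularly on it. As $504/4=\binom94$, it has order $4$, and $\PSL_2(8)$ is transitive on $4$-sets.
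Second, $\M_{12}$ preserves a system $S(5,6,12)$, whose blocks are called hexads. The stabilizer $\Sym(5)$ of a $5$-set $F$ fixes the sixth point of the hexad containing $F$,
and acts as $\PGL_2(5)$ on the set $F^*$ of the six remaining points.

\begin{lemma}\label{lemMore}
Let $k\geq3$, $d\geq4$ and $N(k,d,C)>d$. Let $A$ be primitive of degree $n>d$, not containing $\Alt(n)$.
If $(k,C)=(3,2)$, assume that $A$ is not $\M_{12}$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\ell_{k,1}(A)\geq k$;
\item[(ii)] $\ell_{k,C}(A)>d$;
\item[(iii)] $\ell_{k,2}(A)\geq7$ and $6\lfloor C/2\rfloor\geq d$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that (i) fails. Then $k\leq D(A)\leq4$ by (\ref{eqBinom}).
Also, every asymmetric $k$-coloring has classes of equal size, since otherwise permuting the colors gives at least $k$ profiles. So $D(A)=k$ implies $k\mid n$.
We have $4\leq d<kC$, whence $C\geq2$. Moreover
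\begin{equation}\label{eqThree}
d\leq3C-3\qquad\text{if } k=3 \text{ and } C\geq3,
\end{equation}
because $d\geq3C-2$ would give $N(3,d,C)\leq6<d$.

Let $A=\AGL_3(2)$, so $d\leq7$. We describe a $3$-coloring by its first two classes.
The coloring $\{0,e_1\},\{e_2,e_3\}$ has width $2$, since its stabilizer acts in the same way on this affine basis and on the four sums of three of its elements.
The stabilizer of $\{0,e_1,e_2\},\{e_3,e_1+e_3\}$ fixes the point $e_1+e_2$ and the direction $e_1$, hence the point $e_2$, so this coloring has width at most $2$.
The coloring $\{0\},\{e_1,e_2,e_3\}$ has width $3$.
Permuting colors, $\ell_{3,2}\geq6$, $\ell_{3,3}\geq12$ and $\ell_{4,2}\geq24$. As $d<6$ when $(k,C)=(3,2)$, we obtain (ii).

Let $A=\M_{12}$, so $d\leq11$. Let $F$ be a $5$-set and $Y$ a $3$-subset of $F^*$.
The coloring $F,Y$ has profile $(5,3,4)$ and stabilizer $\Sym(3)$, transitive on $Y$ and on $F^*\setminus Y$. Its width is $3$.
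Giving a point of $Y$ a fourth color, we get profile $(5,2,4,1)$ and a stabilizer of order $2$. So $\ell_{4,2}\geq24$.
Next let $X$ be a $6$-set which is not a hexad. For $x\in X$, let $x'\notin X$ complete $X\setminus\{x\}$ to a hexad.
Distinct hexads share at most four points, so $x\mapsto x'$ is a bijection $X\to\Omega\setminus X$, and it commutes with the stabilizer of $X$.
Hence a coloring of profile $(6,3,3)$ with first class $X$ has width at most $3$.
Counting profiles, $\ell_{3,3}\geq6+3$, $\ell_{3,4}\geq6+3+1$, and $\ell_{3,5}\geq N(3,12,5)+3=13$. By (\ref{eqThree}), (ii) holds.

By Theorem \ref{thKnown}, in all remaining cases $k=3$ and $A$ is contained in one of the groups below.
For each we give a $3$-coloring with classes of three distinct sizes and stabilizer of order at most $2$.
For the three groups with $D(A)=4$ we give an extra coloring of width at most $2$, with two classes of equal size.
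\begin{itemize}
\item $\PGL_2(5)$ and $\PGL_2(11)$: take $\{\infty\},\{0,1\}$. The extra coloring for $\PGL_2(5)$ is any one of profile $(2,2,2)$.
\item $\PSL_3(2)$: take $\{e_3\},\{e_1,e_2\}$. The extra coloring is $\{e_3,e_1+e_2\},\{e_1,e_2\}$.
\item $\AGL_2(3)$: take $\{0\},\{e_1,e_2\}$.
\item $\PGaL_2(8)$: the set $U\subset\F_8$ of elements of trace zero has stabilizer of order $12$, acting as $\Alt(4)$ on $\F_8\setminus U$. Take $U$ and a pair in $\F_8\setminus U$.
\item $\M_{11}$ of degree $11$: delete a point of $Y$ from the coloring $F,Y$ of $\M_{12}$. For the extra coloring, delete a point of $F^*\setminus Y$ instead.
\item $\M_{11}$ of degree $12$: in the notation of (G4), take $I$ and three edges forming a path.
\item $\GL_4(2)$: take $\{e_1,e_2,e_3,e_4\}$ and $\{e_1+e_2,e_2+e_3,e_3+e_4\}$.
\item $\M_{24}$: identify the complement of an octad $O$ with $\F_2^4$, and put $W=\{e_1,e_2,e_1+e_2\}$. Take
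$$ O\cup W\qquad\text{and}\qquad\{e_3\}\cup(e_4+W)\cup\{e_3+e_4,\ e_1+e_3+e_4\}. $$
The profile is $(11,6,7)$. The stabilizer preserves $O$ and $W$ by (G2), so it acts linearly on $\F_2^4$.
The three nontrivial cosets of $\langle W\rangle$ meet the second class in $1$, $3$ and $2$ points.
So the stabilizer fixes $e_3$, $e_4$ and then $e_1$, and it sends $e_2$ to $e_2$ or $e_1+e_2$.
\item $\PGaL_3(4)$: delete three points from the first class of the previous coloring, obtaining the profile $(8,6,7)$.
\end{itemize}
Permuting colors gives six orbits of width at most $2$, none of them asymmetric since (i) fails.
A seventh comes from an asymmetric coloring if $D(A)=3$, and from the extra coloring if $D(A)=4$.
Finally $6\lfloor C/2\rfloor\geq d$, by $d<3C$ for even $C$ and by (\ref{eqThree}) for odd $C$. So (iii) holds.
\end{proof}

\section{Imprimitive groups}\label{secImp}

\subsection{Coloring the blocks}

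For a block $\Delta$ of a transitive group $G$, let $G_\Delta^\Delta$ be the group induced on $\Delta$ by its stabilizer.
For a block system $\Sigma$, let $G^\Sigma$ be the group induced on $\Sigma$.
The next lemma is the construction of \cite[Sec.~2.3]{Sab24}, keeping track of the width of each color separately.

\begin{lemma}\label{lemBlocks}
Let $\Delta\in\Sigma$, and let $f_1,\dots,f_L$ be $k$-colorings of $\Delta$ which are inequivalent under $G_\Delta^\Delta$, of widths $w_1,\dots,w_L$.
To each $L$-coloring $\varphi$ of $\Sigma$ one can assign a $k$-coloring $\varphi^*$ of $\Omega$ so that:
\begin{itemize}
\item[(i)] an element of $G$ carrying $\varphi^*$ to $\psi^*$ carries $\varphi$ to $\psi$;
\item[(ii)] for $x\in\Lambda\in\Sigma$, the orbit of $x$ under the stabilizer of $\varphi^*$ is at most $w_{\varphi(\Lambda)}$ times as long as the orbit of $\Lambda$ under the stabilizer of $\varphi$.
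\end{itemize}
\end{lemma}
\begin{proof}
For each $\Lambda\in\Sigma$ choose $t_\Lambda\in G$ mapping $\Lambda$ to $\Delta$, and set $\varphi^*(x)=f_{\varphi(\Lambda)}(x^{t_\Lambda})$ for $x\in\Lambda$.
Suppose that $g$ carries $\varphi^*$ to $\psi^*$. Then $t_\Lambda^{-1}gt_{\Lambda^g}$ stabilizes $\Delta$ and carries $f_{\varphi(\Lambda)}$ to $f_{\psi(\Lambda^g)}$, so $\varphi(\Lambda)=\psi(\Lambda^g)$.
This proves (i). Taking $\psi=\varphi$ and $\Lambda^g=\Lambda$, we see that the orbit of $x$ meets $\Lambda$ in at most $w_{\varphi(\Lambda)}$ points, and (ii) follows.
\end{proof}

A product of polynomials of the form $1+x+\dots+x^c$ has symmetric and unimodal coefficients \cite[Prop.~1]{Sta89}. We use this in the next two lemmas.
Also, the number of profiles of $k$-colorings of an $m$-set is
\begin{equation}\label{eqProfiles}
N(k,m,m)\geq k+\binom k2(m-1)\geq km\qquad(k\geq3),
\end{equation}
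as we see by counting the profiles with at most two nonzero entries.

\begin{lemma}\label{lemN}
Let $k\geq3$.
\begin{itemize}
\item[(i)] If $(k-1)C\geq d$, then $N(k,d,C)>d$.
\item[(ii)] If $N(k,d,C)>d$, then $d<kC$, and $N(k,n,C)>d$ whenever $C\leq n\leq d$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $d\leq C$, then $N(k,d,C)\geq kd$ by (\ref{eqProfiles}). Otherwise $C<d\leq kC-C$, and $N(k,d,C)\geq N(k,C,C)\geq kC>d$.

(ii) If $d\geq kC$, then $N(k,d,C)\leq1$. So $d<kC\leq N(k,C,C)$. The inequality thus holds for $n=C$ and $n=d$, and hence in between.
\end{proof}

The following is the main combinatorial step. For $k=2$ it fails without the parity condition (Example \ref{exOdd}).

\begin{lemma}\label{lemTwo}
Let $d\geq4$, $2\leq m\leq C<mn$ and $n\leq d$. Suppose either that $k\geq3$ and $d<kC$, or that $k=2$, $d\leq C$ and $C$ is even. Then
$$ \ell_{k,C}(\Sym(m)\wr\Sym(n))>d. $$
\end{lemma}
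\begin{proof}
Write $C=qm+r$ with $0\leq r<m$, so that $1\leq q<n$. Put
$$ s=\sum_{j=1}^{m-1}\left\lfloor\frac{C}{\max(j,m-j)}\right\rfloor. $$
We claim that
\begin{equation}\label{eqS}
s\geq C-q,\qquad\text{with strict inequality if $C$ is even.}
\end{equation}
Each term is at least $q$. Since $(q+1)(m+r)/2\leq C$, the terms with $(m-r)/2\leq j\leq(m+r)/2$ are at least $q+1$.
There are $r+1$ of them if $m+r$ is even, and $r$ otherwise. As $(m-1)q+r=C-q$, this proves (\ref{eqS}) unless $C$ is even and $m+r$ is odd.
In that case $(q-1)m$ is odd, so $m\geq3$ is odd, and $q\geq2$ and $r$ are even. For $j=(m+1)/2$ we have $C-qj\geq m-1+r$.
So the $j$-th term is at least $q+1$ if $r=0$, and at least $q+2$ if $r\geq2$. Either way it exceeds the previous estimate, and the claim follows.

Let $L$ be the number of profiles $a=(a_1,\dots,a_k)$ on an $m$-set, and put $c_a=\lfloor C/\max_i a_i\rfloor\geq q$.
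Color the $n$ blocks so that each profile $a$ is used at most $c_a$ times. The result has width at most $C$, and different multiplicities give inequivalent colorings.
So it suffices to show that $b_n>d$, where
$$ \prod_a(1+x+\dots+x^{c_a})=\sum_{i=0}^T b_ix^i,\qquad T=\sum_a c_a. $$

We first check that $T\geq d+q+1$. If $k=2$, then $T=2q+s\geq C+q+1$ by (\ref{eqS}).
If $k\geq3$ and $m=2$, then $T=kq+\binom k2C\geq kC+q$.
If $k\geq3$ and $m\geq3$, the profiles with at most two nonzero entries, together with one further profile, give
$$ T\geq kq+\binom k2s+q\geq k(q+s)+q\geq kC+q. $$
In all cases, therefore, $q+1\leq n\leq T-(q+1)$, and so $b_n\geq b_{q+1}$.

Using exactly two profiles, we see that $b_{q+1}\geq\binom L2q$.
If $k\geq3$, then $L\geq km\geq6$, and $\binom L2q\geq2kmq\geq km(q+1)>kC>d$.
If $k=2$, then $L=m+1$, and $(m-1)q\geq2$ because $C\geq4$. Hence $\binom L2q\geq m(q+1)>C\geq d$.
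\end{proof}

\subsection{The upper bounds}

The number of colors changes when we pass to a block system, so we prove all the upper bounds together.

\begin{theorem}\label{thUpper}
Let $d\geq4$, and let $G\leqslant\Sym(\Omega)$ belong to $\Gamma_d$. Then $\Omega$ has a $k$-coloring of width at most $C$ in each of the following cases:
\begin{itemize}
\item[(a)] $k\geq3$ and $N(k,d,C)>d$, where for $(k,C)=(3,2)$ we assume that $\M_{12}$ is not a composition factor of $G$;
\item[(b)] $k=2$, and either $(C,d)\in\{(10,4),(11,5)\}$ or $C=d\geq12$ is even;
\item[(c)] $k=2$, $(C,d)=(6,4)$, and no composition factor of $G$ lies in $\mathcal E$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $d$ and argue by induction on $|\Omega|$, for all $(k,C)$ at once. The hypotheses on $G$ pass to quotients.
The orbits of $G$ can be colored separately, so we may assume that $G$ is transitive and $|\Omega|>C$.

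Let $\Lambda$ be a block with $|\Lambda|>1$, possibly $\Omega$ itself. By Lemma \ref{lemBlocks} and induction applied to the block system of $\Lambda$, we are done if one of the following holds:
\begin{itemize}
\item[(R1)] $\ell_{k,1}(G_\Lambda^\Lambda)\geq k$;
\item[(R2)] $\ell_{k,w}(G_\Lambda^\Lambda)\geq L\geq3$, where $(L-1)\lfloor C/w\rfloor\geq d$ and $(L,\lfloor C/w\rfloor)\neq(3,2)$;
\item[(R3)] $\ell_{k,C}(G_\Lambda^\Lambda)>d$.
\end{itemize}
Indeed, in (R1) we use the pair $(k,C)$ again. In (R2) we use $(L,\lfloor C/w\rfloor)$, which satisfies (a) by Lemma \ref{lemN}(i). Condition (R3) is the case $L=d+1$, $w=C$ of (R2).

Choose a block $\Delta$ whose size $m$ is as large as possible subject to $m\leq C$, and a block $\Delta'$ minimal among those properly containing $\Delta$.
Let $\Sigma$ and $\Sigma'$ be their block systems, and write $|\Delta'|=mn>C$.
The stabilizer of $\Delta'$ induces a primitive group $A$ on the $n$ members of $\Sigma$ inside $\Delta'$.
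The composition factors of $A$ need not be composition factors of $G$, and we deal with this first.
(Faithful actions on blocks are exploited similarly in \cite{DHM18,DHM19}.)

Suppose that $n>d$, and that $A$ is almost simple with a socle $S$ which is not a composition factor of $G$.
If the kernel of $G^\Sigma\to G^{\Sigma'}$ were nontrivial, then by transitivity it would induce a nontrivial normal subgroup of $A$. So it would have $S$ as a composition factor, which is impossible.
By induction, $G^{\Sigma'}$ has an asymmetric $(d+1)$-coloring. As $A$ has at least $n+1$ orbits on subsets,
Lemma \ref{lemBlocks}(i) yields a subset of $\Sigma$ whose stabilizer in $G^\Sigma$ acts trivially on $\Sigma'$, and so is trivial.
The union of these blocks has width at most $m\leq C$, and we are done.

Thus, whenever $n>d$, we may assume that $A$ does not contain $\Alt(n)$, that $A$ is not $\M_{12}$ if $(k,C)=(3,2)$, and that the socle of $A$ is not in $\mathcal E$ in case (c).
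Put $q=\lfloor C/m\rfloor$, and note that $2mq>C$.

\smallskip\noindent
\underline{$m=1$}. Here $A=G_{\Delta'}^{\Delta'}$ and $n>C$. If $n\leq d$, then we are in case (a), and Lemma \ref{lemN}(ii) gives (R3).
Let $n>d$. If $k\geq3$, Lemma \ref{lemMore} gives one of (R1)--(R3).
If $k=2$, then Theorem \ref{thKnown}(i) gives (R1), or Lemmas \ref{lemSix} and \ref{lemSubsets} give (R3).

\smallskip\noindent
\underline{$m\geq2$ and $k\geq3$}. If $n\leq d$, Lemma \ref{lemTwo} gives (R3) for $\Delta'$. Let $n>d$, so that $D(A)\leq4$.
By (\ref{eqProfiles}), $\Delta$ has $km\geq6$ inequivalent colorings. Using them as colors, Lemma \ref{lemBlocks} and (\ref{eqBinom}) show that
$$ \ell_{k,m}(G_{\Delta'}^{\Delta'})\geq\ell_{km,1}(A)\geq\binom{km}4\geq2km+1. $$
Since $2kmq>kC>d$, (R2) holds.

\smallskip\noindent
\underline{$m\geq2$ and $k=2$}. The block $\Delta$ has $m+1$ inequivalent subsets, and $(m+1,q)\neq(3,2)$ as $C\geq6$. So (R2) holds for $\Delta$ if $mq\geq d$.
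This covers $C\in\{6,10,11\}$, because $mq>C/2$, and it covers $m=2$. We are left with $C=d\geq12$ even and $m\geq3$.
If $n\leq d$, Lemma \ref{lemTwo} gives (R3) for $\Delta'$. Otherwise $n\geq13$, so $D(A)\leq3$, and as before
$$ \ell_{2,m}(G_{\Delta'}^{\Delta'})\geq\binom{m+1}3+\binom{m+1}4=:L. $$
If $m=3$, then $q\geq4$ and $(L-1)q=4q\geq3q+2\geq C$. If $m\geq4$, then $(L-1)q\geq2mq>C$. In both cases (R2) holds.
\end{proof}

\subsection{Sharpness}

All our examples rest on the argument of \cite[Ex.~2.12]{Sab24}, in the following general form.

\begin{lemma}\label{lemLower}
Let $B$ be a transitive group with $\ell_{k,C}(B)\leq d$, all of whose $k$-colorings have width greater than $C/2$.
Then every $k$-coloring for $(B\wr\Sym(d))\wr\Sym(2)$, in its imprimitive action, has width greater than $C$.
\end{lemma}
\begin{proof}
Consider a coloring of width at most $C$ for $B\wr\Sym(d)$. Its restrictions to the $d$ blocks have width at most $C$.
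No two are equivalent, since otherwise the stabilizer would fuse two orbits longer than $C/2$.
So the restrictions represent each available orbit exactly once, and $\ell_{k,C}(B\wr\Sym(d))\leq1$.
All colorings for $B\wr\Sym(d)$ still have width greater than $C/2$.
By the same reasoning, a coloring of width at most $C$ for the whole group would require $\ell_{k,C}(B\wr\Sym(d))\geq2$.
\end{proof}

\begin{example}\label{exOdd}
Let $d\geq5$ be odd and $B=\Sym(d-1)\wr\Sym(d)$. An orbit on subsets is determined by the numbers $\mu_j$ of blocks met in $j$ points, $0\leq j\leq d-1$.
Its width is the largest of the numbers $\mu_j\max(j,d-1-j)$.
This is at most $d$ exactly when $\mu_{(d-1)/2}\leq2$ and $\mu_j\leq1$ for all other $j$.
These bounds add up to $d+1$, while $\sum_j\mu_j=d$. So $\ell_{2,d}(B)=d$.
In each of these $d$ orbits $\mu_0+\mu_{d-1}\geq1$, so every subset has width at least $d-1>d/2$.
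\end{example}

\begin{proof}[Proof of Theorem \ref{thSets}]
The upper bounds follow from Theorem \ref{thUpper}(b); for $d\geq6$ we use $\Gamma_d\subseteq\Gamma_C$, where $C=\max\{12,2\lceil d/2\rceil\}$.
By Lemma \ref{lemM24}, we can apply Lemma \ref{lemLower} to $B=\M_{24}$ with $(C,d)=(9,4)$, $(10,5)$ and $(11,6)$.
So $c(2,4)\geq10$, $c(2,5)\geq11$ and $c(2,6)\geq12$. Example \ref{exOdd} and Lemma \ref{lemLower} give $c(2,d)\geq d+1$ for odd $d$.
The remaining lower bounds follow because $c(2,d)$ is nondecreasing in $d$.
\end{proof}

\begin{example}\label{exFour}
Each $B\in\mathcal E$, in its natural action, satisfies $\ell_{2,6}(B)\leq4$ and $\ell_{2,3}(B)=0$. For $\M_{24}$ this is part of Lemma \ref{lemM24}.

The group $\PSL_2(8)$ is $3$-transitive, so a set of width at most $6$ has size $3$, $4$, $5$ or $6$.
By Subsection \ref{secMore} each size gives one orbit, and the cycle types listed there show that the widths are $6,4,4,6$.

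The group $\M_{12}$ is $5$-transitive, so a set of width at most $6$ has size $5$, $6$ or $7$.
The stabilizer $\Sym(5)$ of a $5$-set has orbits of lengths $1$ and $6$ on the other points. So these sizes give at most $1+2+1$ orbits, and all the stabilizers have order divisible by $5$.

Let $\M_{23}$ be the stabilizer of $\infty$ in $\M_{24}$, and let $Y$ have width at most $6$.
Let $X$ be whichever of $Y$ and $Y\cup\{\infty\}$ has odd size. Then $X=K\sd E$ with $|E|\in\{1,3\}$, and the stabilizer of $Y$ is that of $(K,E,\infty)$.
By Lemma \ref{lemOctad}, $K$ is a dodecad. By (G4), $E\cup\{\infty\}$ has four points and meets both $K$ and its complement, since otherwise there is an orbit of length at least $8$.
Up to complementing $X$, and hence $Y$, there are two possibilities.
If $X$ has type $(12;3,0)$ and $\infty\notin K$, the stabilizer has index $220$ in $\M_{11}$. It contains a Sylow $3$-subgroup of $\M_{11}$, which has an orbit of length $9$ outside $K$, a contradiction.
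So $X$ has type $(12;2,1)$, and $\infty$ lies in the $\Sym(5)$-orbit of length $10$, $5$ or $6$.
The stabilizer is respectively $\Sym(3)\times\Sym(2)$, $\Sym(4)$ or $\AGL_1(5)$, and its longest orbit on the ten edges has length $6$, $6$ or $10$.
With complements, this leaves at most four orbits, all of width $6$.
\end{example}

\begin{example}\label{exM12}
We have $\ell_{3,1}(\M_{12})=0$ and $\ell_{3,2}(\M_{12})\leq1$. Indeed, let $H$ be the stabilizer of a $3$-coloring of width at most $2$.
At most $12!/(4!)^3=34650$ colorings share a profile, and $|\M_{12}|=95040$, so the $2$-group $H$ has order at least $4$.
A nontrivial element fixes at most four points, so the number of orbits of $H$ is at most $4+8/|H|$.
There are at least six orbits, so $|H|=4$ and all orbits have length $2$.
Thus the profile has even entries and is shared by at least $95040/4=23760$ colorings.
Even profiles other than $(4,4,4)$ are shared by at most $12!/(2!\,4!\,6!)=13860$ colorings. Since $34650<2\cdot23760$, there is room for only one orbit.
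\end{example}

\begin{proof}[Proof of Theorem \ref{thSix}]
Part (i) is Theorem \ref{thUpper}(c). Part (ii) follows from Theorem \ref{thUpper}(a), as $N(3,4,2)=6$.
For the last assertion, apply Lemma \ref{lemLower} with $d=4$ to Examples \ref{exFour} and \ref{exM12}.
The only nonabelian composition factor of the resulting group is $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thColors}]
Suppose that $N(k,d,C)\leq d$. By Lemma \ref{lemN}(i), $d>(k-1)C\geq kC/2$, so every $k$-coloring for $B=\Sym(d)$ has width greater than $C/2$.
As $\ell_{k,C}(B)=N(k,d,C)$, Lemma \ref{lemLower} gives $c(k,d)>C$.
Conversely, if $N(k,d,C)>d$ and $(k,C)\neq(3,2)$, then $c(k,d)\leq C$ by Theorem \ref{thUpper}(a).
Finally, $N(3,d,2)>d$ holds only for $d=4$. In that case $c(3,4)>2$ by Example \ref{exM12} and Lemma \ref{lemLower}, while $c(3,4)\leq3$ because $N(3,4,3)=12$.
\end{proof}

\end{document}
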